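\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}

\title[Asymptotics of fractional solitary waves]{A short proof of the asymptotics of solitary waves of fractional Korteweg-de Vries type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eychenne and Valet on the behaviour at infinity of the decaying solutions of
\[
|D|^\alpha Q+Q-|Q|^{p-1}Q=0,\qquad \alpha\in(0,2),\quad p>1,
\]
and of their derivatives. The kernel of $(1+|D|^\alpha)^{-1}$ is written as a Laplace integral, following Linnik, and is cut at the scale of the point under consideration. This yields one linear inequality, which gives both the decay and the main term of every derivative. The remainder is explicit. The same decomposition gives the expansion of the derivatives for $\alpha\le1$, and the higher order expansions for positive solutions and for the cubic non-linearity.
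\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

This note concerns the real solutions on the line of
\begin{equation}\label{eq:Q}
|D|^\alpha Q+Q-f(Q)=0,\qquad 0<\alpha<2,
\end{equation}
where $|D|^\alpha$ has symbol $|\xi|^\alpha$, and either $f(u)=|u|^{p-1}u$ with a real $p>1$, or $f(u)=u^p$ with an integer $p\ge2$. Each solution provides a travelling wave $Q(x-t)$ of the fractional Korteweg-de Vries equation
\[
\partial_tu+\partial_x\left(-|D|^\alpha u+f(u)\right)=0.
\]
For the first non-linearity, $e^{it}Q(x)$ is also a standing wave of a fractional Schr\"odinger equation. The tails of these waves are algebraic, and they govern the interaction between two distant waves. Eychenne and Valet \cite{EV} computed the tails of $Q$ and of its derivatives. Our purpose is to simplify their proof.

\subsection{Known properties of the solutions}

Set $p^*(\alpha):=\frac{1+\alpha}{1-\alpha}$ if $\alpha<1$, and $p^*(\alpha):=\infty$ otherwise. For $p<p^*(\alpha)$, equation \eqref{eq:Q} has a ground state, which is unique up to symmetries and comparable to $\langle x\rangle^{-\alpha-1}$; see Weinstein \cite{W}, Frank-Lenzmann \cite{FL} and Frank-Lenzmann-Silvestre \cite{FLS}. Moreover, by \cite[Proposition 1.1(ii)]{FL}:
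\begin{equation}\label{eq:sym}
\parbox{0.85\textwidth}{\itshape if $p<p^*(\alpha)$, every non-zero solution $Q\ge0$ in $H^{\alpha/2}(\R)$ has a translate which is even, positive and strictly decreasing in $|x|$.}
\end{equation}
None of these results enters our proofs. We recall \eqref{eq:sym} only to explain the evenness assumption in Theorem \ref{th:pos}.

\subsection{Main results}

As in \cite{EV}, we consider functions such that
\begin{equation}\label{H}\tag{H}
Q\in L^p(\R)\qquad\text{and}\qquad |x|^lQ\in L^\infty(\R)\ \text{ for some } l>0.
\end{equation}
Such a function is a \emph{weak solution} of \eqref{eq:Q} if $\int Q\,(|D|^\alpha\varphi+\varphi)=\int f(Q)\varphi$ for every $\varphi\in\mathcal S(\R)$. We set
\[
k_n:=\frac{(-1)^{n+1}}{\pi}\sin\Big(\frac{n\pi\alpha}2\Big)\Gamma(n\alpha+1),\qquad m_i:=\int_\R y^if(Q(y))\,dy,
\]
whenever the integral converges, and
\[
a_1:=k_1m_0,\quad a_2:=k_2m_0,\quad a_3:=\tfrac{(\alpha+1)(\alpha+2)}2k_1m_2,\quad \delta:=\min\{1,\alpha,(p-1)(\alpha+1)\}.
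\]
The expansions are stated as $x\to+\infty$. Those at $-\infty$ follow by considering $Q(-x)$.

The first statement is the main theorem of \cite{EV} (Theorem 3 there), with an explicit remainder and no upper bound on $p$.

\begin{theo}\label{th:main}
Let $\alpha\in(0,2)$, $p>1$, and let $Q$ be a weak solution of \eqref{eq:Q} satisfying \eqref{H}.
\begin{enumerate}
\item[(i)] $Q$ is continuous on $\R\setminus\{0\}$, and the following expansion holds for $j=0$:
\begin{equation}\label{eq:main}
Q^{(j)}(x)=(-1)^j\frac{\Gamma(\alpha+1+j)}{\Gamma(\alpha+1)}\,\frac{a_1}{x^{\alpha+1+j}}+O\Big(\frac1{x^{\alpha+1+j+\delta}}\Big).
\end{equation}
\item[(ii)] If $Q\in L^q(\R)$ for some $q\in[p,\infty]$ with $\alpha q>p-1$, then $Q$ is bounded and continuous on $\R$. This condition holds with $q=p$ when $p(1-\alpha)<1$, and in particular when $\alpha\ge1$.
\item[(iii)] If $\alpha>1$, then $Q\in C^{\lfloor p\rfloor+1}(\R)$ and \eqref{eq:main} holds for every $j\le\lfloor p\rfloor$.
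\end{enumerate}
\end{theo}

\begin{rema}\label{rem:H}
The remainder in \cite{EV} is $o(x^{-\beta})$ for some $\beta>\alpha+1+j$, which follows from \eqref{eq:main}. The statement in \cite{EV} also asserts that $Q\in C^0(\R)$, and its proof uses \eqref{H} in the form $|Q|\le C\langle x\rangle^{-l}$. This is the case $q=\infty$ of (ii), so under that reading Theorem \ref{th:main} contains the whole statement.

Read literally, \eqref{H} allows a singularity at the origin. Theorem \ref{th:main} then gives everything except continuity at the single point $0$ when $p(1-\alpha)\ge1$. That assertion is false in general: Appendix \ref{app} gives an unbounded solution satisfying \eqref{H} with $p<p^*(\alpha)$. Solutions in $L^{p+1}$ with $p<p^*(\alpha)$ are always covered by (ii).
\end{rema}

The next three statements correspond to Theorems 5, 7 and 8 of \cite{EV}. The first one also removes the restriction $\alpha>1$ from the expansion of the derivatives.

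\begin{theo}\label{th:der}
Let $\alpha\in(0,2)$, $p>1$, and let $Q$ be a bounded weak solution satisfying \eqref{H}. Then $Q\in C^{\lfloor p\rfloor}(\R)$ and \eqref{eq:main} holds for $j\le\lfloor p\rfloor$. If $Q$ is positive, or if $f(u)=u^p$ with an integer $p$, then $Q\in H^\infty(\R)$ and \eqref{eq:main} holds for all $j\ge0$.
\end{theo}

By Theorem \ref{th:der} and \eqref{eq:sym}, for $p<p^*(\alpha)$ a bounded positive solution satisfying \eqref{H} becomes even after a translation.

\begin{theo}\label{th:pos}
Let $Q$ be as in Theorem \ref{th:der}, positive and even. Then $a_1>0$ and, for some $\varepsilon>0$,
\[
Q(x)=\frac{a_1}{x^{\alpha+1}}+\frac{a_2}{x^{2\alpha+1}}+\frac{a_1^p}{x^{p(\alpha+1)}}+O\Big(\frac1{x^{2\alpha+1+\varepsilon}}+\frac1{x^{p(\alpha+1)+\varepsilon}}\Big).
\]
\end{theo}

Comparing $2\alpha+1$ with $p(\alpha+1)$ gives the three cases of \cite[Theorem 5]{EV}.

\begin{theo}\label{th:cubic}
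Let $\alpha\in(1,2)$, $f(u)=u^3$, and let $Q$ be an even weak solution satisfying \eqref{H}. Then, for all $j\ge0$,
\[
Q^{(j)}(x)=\frac{d^j}{dx^j}\Big(\frac{a_1}{x^{\alpha+1}}+\frac{a_2}{x^{2\alpha+1}}+\frac{a_3}{x^{\alpha+3}}\Big)+O\Big(\frac1{x^{3\alpha+1+j}}\Big).
\]
\end{theo}

\begin{rema}
Evenness is not listed in \cite[Theorem 8]{EV}, but the proof there uses that the odd moments of $Q^3$ vanish. Formula \eqref{eq:cubic} below holds without it. The expansion of $Q'$ in \cite{EV} has remainder $O(x^{-3\alpha-1})$ and omits the term $-(\alpha+3)a_3x^{-\alpha-4}$, which has to be kept when $\alpha>3/2$.
\end{rema}

\subsection{Ideas of the proof}

Like \cite{EV}, we start from the formulation $Q=k\star f(Q)$ of Bona and Li \cite{BL}, where $\widehat k=(1+|\xi|^\alpha)^{-1}$. In \cite{EV}, the kernel is studied through an auxiliary oscillatory integral and several contour deformations. The convolution integral is then split in the variable of $f(Q)$. Derivatives are handled by repeated integrations by parts against the terms of the expansion of $k$, and the decay exponent is improved by iteration, separately for $Q$, for $Q'$ and for the higher derivatives.

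We replace these steps by three observations.
\begin{enumerate}
\item The kernel is a positive superposition of the exponentials $e^{-t|x|}$. Its integrability and the expansion of all its derivatives can be read on this formula.
\item We cut the kernel smoothly at a radius $R$ comparable to $|x|$. All derivatives can be put on the outer part, which is smooth and produces the main term. The inner part has mass at most $1$ and sees $f(Q)$ only near $x$. There are no boundary terms, and only the first term of the expansion of $k$ is needed.
\item Since $f'(Q)$ tends to $0$ at infinity, the contribution of the inner part is absorbed on comparing the radii $R$ and $2R$. This gives the sharp exponent directly, by the same argument for every $j\ge0$.
\end{enumerate}

\subsection{Related results}

The formula for the kernel is due to Linnik \cite{Li}. The function $k$ is known in probability as the Linnik density, and its expansions were studied by Kotz, Ostrovskii and Hayfavi \cite{KOH}. Lemma \ref{lem:k} is therefore classical, and we prove it for completeness. Dur\'an and Reguera \cite{DR} use integrals of the same kind for travelling waves of the fractional Schr\"odinger equation. The absorption over dyadic radii and the difference quotients of Section \ref{sec:der} are standard devices of elliptic regularity.

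Besides \cite{EV}, the closest work is that of Cappiello and Nicola \cite{CN}, which follows Mari\c s \cite{M} and Cappiello-Gramchev-Rodino \cite{CGR}. It treats a large class of multipliers in any dimension. For \eqref{eq:Q} it gives $|Q|\le C\langle x\rangle^{-\alpha-1}$ and, when $f$ is smooth, $|Q^{(j)}|\le C\langle x\rangle^{-\alpha-1-j}$, by commutator and interpolation estimates. These are upper bounds and do not identify the main term. Commutators are also used by Ria\~no and Roudenko \cite{RR} for decay estimates in all dimensions. Gravejat \cite{G} derived first order asymptotics from convolution equations for the Kadomtsev-Petviashvili waves.

\subsection{Outline of the paper}

Section \ref{sec:k} contains two linear lemmas and Section \ref{sec:main} deduces Theorem \ref{th:main} from them. These two sections form the complete proof of the main theorem. Theorem \ref{th:der} is proved in Section \ref{sec:der}, and Theorems \ref{th:pos} and \ref{th:cubic} in Section \ref{sec:high}. The appendix contains the example announced in Remark \ref{rem:H}.

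\subsection{Notations}

We write $\widehat u(\xi)=\int e^{-ix\xi}u(x)\,dx$, $\langle x\rangle=(1+x^2)^{1/2}$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\R)}$. The space $C^j_b$ consists of the $C^j$ functions on $\R$ whose derivatives of order at most $j$ are bounded. Constants may depend on $\alpha$, $p$, $Q$ and the orders of differentiation and expansion, but not on $x$ or $R$. We often use that the convolution of an $L^1$ function with an $L^\infty$ function is bounded and continuous.

\section{The kernel operator}\label{sec:k}

Let $F(z):=(1+z^\alpha)^{-1}$ for $\operatorname{Re}z\ge0$, with the principal branch. Define, for $t>0$ and $x\ne0$,
\[
\rho(t):=-\frac1\pi\operatorname{Im}F(it)=\frac{\sin(\pi\alpha/2)}{\pi}\,\frac{t^\alpha}{|1+(it)^\alpha|^2},
\qquad
k(x):=\int_0^\infty e^{-t|x|}\rho(t)\,dt .
\]

\begin{lemm}\label{lem:k}
The function $k$ is even, positive and smooth on $\R\setminus\{0\}$, with $\widehat k(\xi)=(1+|\xi|^\alpha)^{-1}$ and $\|k\|_1=1$. It belongs to $L^r(\R)$ if $1\le r\le\infty$ and $1-\frac1r<\alpha$, and to $W^{1,1}(\R)$ if $\alpha>1$. For all $j,N\ge0$ and $x>0$,
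\begin{equation}\label{eq:kexp}
\Big|\frac{d^j}{dx^j}\Big(k(x)-\sum_{n=1}^N\frac{k_n}{x^{n\alpha+1}}\Big)\Big|\le\frac{C}{x^{(N+1)\alpha+1+j}}.
\end{equation}
In particular $|k^{(j)}(x)|\le C|x|^{-\alpha-1-j}$.
\end{lemm}

\begin{proof}
Since $|\arg z^\alpha|\le\pi\alpha/2<\pi$, we have $|F(z)|\le C(1+|z|^\alpha)^{-1}$, and $0<\rho(t)\le C\min(t^\alpha,t^{-\alpha})$. Minkowski's inequality gives
\[
\|k\|_r\le C\int_0^\infty t^{-1/r}\rho(t)\,dt,\qquad \|k\|_{W^{1,1}}\le\int_0^\infty\Big(\frac2t+2\Big)\rho(t)\,dt,
\]
and these integrals are finite in the stated ranges.

For $\xi>0$, the function $2zF(z)/(z^2-\xi^2)$ is $O(|z|^{-1-\alpha})$ at infinity. Its only pole in the right half-plane is $\xi$, with residue $F(\xi)$. By the residue theorem and $F(-it)=\overline{F(it)}$,
\[
F(\xi)=\frac1{2\pi}\int_\R\frac{2it}{t^2+\xi^2}F(it)\,dt=\int_0^\infty\frac{2t}{t^2+\xi^2}\rho(t)\,dt=\widehat k(\xi),
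\]
because $2t/(t^2+\xi^2)$ is the Fourier transform of $e^{-t|x|}$. Letting $\xi\to0$ gives $\|k\|_1=1$.

Finally, $F(z)=\sum_{n=0}^N(-z^\alpha)^n+(-z^\alpha)^{N+1}F(z)$ and $F$ is bounded. Hence, for all $t>0$,
\[
\Big|\rho(t)-\sum_{n=1}^N\frac{k_n\,t^{n\alpha}}{\Gamma(n\alpha+1)}\Big|\le Ct^{(N+1)\alpha}.
\]
Integrating against $(-t)^je^{-tx}\,dt$ gives \eqref{eq:kexp}.
\end{proof}

Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. For $R>0$ we split $k$ into a singular part and a tail:
\[
S_R(x):=\chi(x/R)k(x),\qquad T_R:=k-S_R.
\]
Then $S_R$ is supported in $[-R,R]$ and $\|S_R\|_1\le1$. The function $T_R$ is smooth and vanishes for $|x|\le R/2$. By Lemma \ref{lem:k} and the Leibniz rule,
\begin{equation}\label{eq:T}
T_R(x)=k(x)\ \text{ for }|x|\ge R,\qquad \|T_R^{(i)}\|_\infty\le CR^{-\alpha-1-i}\ \text{ for all } i\ge0.
\end{equation}

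\begin{lemm}\label{lem:conv}
Let $R>0$, $j\ge0$, $\theta\in[0,1]$, and let $g\in L^1(\R)$ belong to $W^{j,\infty}(\{|y|>R\})$. Then $k\star g$ is $C^j$ on $\{|x|>2R\}$, and on this set
\begin{equation}\label{eq:key}
\Big|(k\star g)^{(j)}(x)-k^{(j)}(x)\int_\R g\Big|\le\frac{C}{R^{\alpha+1+j+\theta}}\int_\R|y|^\theta|g(y)|\,dy+\|g^{(j)}\|_{L^\infty(|y|>R)}.
\end{equation}
\end{lemm}

\begin{proof}
For $|x|>2R$, the value $S_R\star g(x)$ involves $g$ only on $\{|y|>R\}$. Thus, on $\{|x|>2R\}$,
\begin{equation}\label{eq:split}
(k\star g)^{(j)}=T_R^{(j)}\star g+S_R\star g^{(j)},
\end{equation}
and both terms are continuous. The second is bounded by $\|g^{(j)}\|_{L^\infty(|y|>R)}$. For the first, \eqref{eq:T} gives
\[
\big|T_R^{(j)}(x-y)-k^{(j)}(x)\big|=\big|T_R^{(j)}(x-y)-T_R^{(j)}(x)\big|\le CR^{-\alpha-1-j}\min(1,|y|/R).
\]
We use $\min(1,|y|/R)\le(|y|/R)^\theta$ and integrate against $|g(y)|\,dy$.
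\end{proof}

\section{Proof of the first order expansion}\label{sec:main}

We prove Theorem \ref{th:main}. From now on $g:=f(Q)$, which is in $L^1(\R)$ by \eqref{H}.

\subsection{The convolution equation and the regularity of $Q$}

If $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$, then $\varphi:=k\star\psi$ is a Schwartz function and $|D|^\alpha\varphi+\varphi=\psi$. The weak formulation gives $\int(Q-k\star g)\psi=0$. So the Fourier transform of $Q-k\star g$ is supported at the origin, and $Q-k\star g$ is a polynomial. As it lies in $L^p+L^1$, it vanishes:
\[
Q=k\star g.
\]
By \eqref{H}, $g$ is bounded on $\{|y|>R\}$ for every $R>0$. Lemma \ref{lem:conv} with $j=0$ then shows that $Q$ is continuous on $\R\setminus\{0\}$.

To prove (ii), fix $\tau$ with $\frac{p-1}q<\tau<\min(1,\alpha)$. Suppose that $Q\in L^s$ with $q\le s<\infty$, so that $g\in L^{s/p}$. Young's inequality, with $k\in L^r$ and $1-\frac1r=\min(\tau,\frac ps)$, gives $Q\in L^{\tilde s}$, where
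\[
\frac1{\tilde s}=\max\Big(0,\frac ps-\tau\Big)\le\max\Big(0,\frac1s-\Big(\tau-\frac{p-1}q\Big)\Big).
\]
After finitely many steps $Q\in L^\infty$. Then $Q=k\star g$ is continuous on $\R$.

We next record the chain rule. For $\nu\le p$ we have $|f^{(\nu)}(u)|\le C|u|^{p-\nu}$. If $Q\in C^j_b$ with $1\le j\le p$, then $g\in W^{j,\infty}(\R)$ and
\begin{equation}\label{eq:chain}
g^{(j)}=f'(Q)Q^{(j)}+r_j,
\end{equation}
where $r_1=0$ and $r_j$ is a linear combination of products
\begin{equation}\label{eq:prod}
f^{(\nu)}(Q)\,Q^{(i_1)}\cdots Q^{(i_\nu)},\qquad 2\le\nu\le j,\quad 1\le i_1,\dots,i_\nu<j,\quad i_1+\dots+i_\nu=j.
\end{equation}
Indeed $f$ is $C^j$, except when $f(u)=|u|^{p-1}u$ and $j=p$ is an even integer. In that case $f^{(p-1)}(u)=p!\,|u|$ is Lipschitz, and \eqref{eq:chain} holds almost everywhere with $f^{(p)}=p!\sign$.

Let $\alpha>1$. Then $Q\in C^0_b$ by (ii), and $k'\in L^1$. If $Q\in C^j_b$ with $0\le j\le p$, then $Q^{(j+1)}=k'\star g^{(j)}$ is bounded and continuous. Therefore $Q\in C_b^{\lfloor p\rfloor+1}$.

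\subsection{Expansion of $Q$ and of its derivatives}\label{sub:ind}

Let $J:=\lfloor p\rfloor$ if $\alpha>1$, and $J:=0$ otherwise. We show by induction on $j\in\{0,\dots,J\}$ that, for $|x|\ge1$,
\begin{equation}\label{eq:decay}
|Q^{(j)}(x)|\le C|x|^{-\alpha-1-j},\qquad |g^{(j)}(x)|\le C|x|^{-p(\alpha+1)-j}.
\end{equation}
Assume \eqref{eq:decay} at all orders less than $j$; nothing is assumed if $j=0$. Each product \eqref{eq:prod} then decays with exponent $(p-\nu)(\alpha+1)+\nu(\alpha+1)+j$. Hence, for almost every $|x|\ge1$,
\begin{equation}\label{eq:g}
|g^{(j)}|\le p|Q|^{p-1}|Q^{(j)}|+C|x|^{-p(\alpha+1)-j}.
\end{equation}
This also holds for $j=0$, since $|g|=|Q|^p$.

Set $s:=\alpha+1+j$ and $M(R):=\sup_{|x|>R}|Q^{(j)}(x)|$, which is finite and non-increasing. Since $Q$ tends to $0$ at infinity, there is $R_0\ge1$ such that $p|Q|^{p-1}\le2^{-s-1}$ for $|x|>R_0$. By \eqref{eq:key} with $\theta=0$, the bound $|k^{(j)}(x)|\le C|x|^{-s}$ and \eqref{eq:g},
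\[
M(2R)\le CR^{-s}+2^{-s-1}M(R)\qquad\text{for }R\ge R_0.
\]
Thus $A(R):=R^sM(R)$ satisfies $A(2R)\le C+\frac12A(R)$. Being bounded on $[R_0,2R_0]$, it is bounded on $[R_0,\infty)$. This is the first bound in \eqref{eq:decay}, and the second follows from \eqref{eq:g}. The induction is complete.

We now apply \eqref{eq:key} again, with $R=x/3$ and $\theta=\min(1,\alpha)$. The integral $\int|y|^\theta|g|$ is finite by \eqref{eq:decay}, because $p(\alpha+1)>1+\theta$. We obtain
\[
Q^{(j)}(x)=m_0\,k^{(j)}(x)+O\big(x^{-\alpha-1-j-\theta}+x^{-p(\alpha+1)-j}\big).
\]
Together with \eqref{eq:kexp} for $N=1$, this is \eqref{eq:main}. Theorem \ref{th:main} is proved. \qed

\section{Expansion of further derivatives}\label{sec:der}

We prove Theorem \ref{th:der}. Let now $J:=\infty$ if $Q$ is positive or $f(u)=u^p$, and $J:=\lfloor p\rfloor$ otherwise. By Theorem \ref{th:main}, $Q$ is continuous and $|Q|\le C\langle x\rangle^{-\alpha-1}$. If $Q$ is positive, then $a_1>0$ and $Q=k\star g>0$ everywhere, so that also $Q\ge c\langle x\rangle^{-\alpha-1}$ with $c>0$. If $f(u)=u^p$, then $f^{(\nu)}=0$ for $\nu>p$. In all cases,
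\begin{equation}\label{eq:fnu}
|f^{(\nu)}(Q(x))|\le C\langle x\rangle^{-(p-\nu)(\alpha+1)}\qquad\text{for every integer }0\le\nu\le J.
\end{equation}
The argument of Section \ref{sub:ind} at order $j$ needs only \eqref{eq:chain}, \eqref{eq:fnu}, and the regularity $Q\in C^j_b$, $g\in W^{j,\infty}$. It therefore suffices to prove the following: if $j<J$, and if this regularity and \eqref{eq:decay} hold up to order $j$, then $Q\in C_b^{j+1}$ and $g\in W^{j+1,\infty}$.

Write $\Delta_hu:=u(\cdot+h)-u$. There is $B>0$ such that
\begin{equation}\label{eq:diff}
\|\Delta_hg^{(j)}\|_\infty\le B\big(\|\Delta_hQ^{(j)}\|_\infty+|h|\big)\qquad\text{for all }h\in\R.
\end{equation}
For $j=0$ this is the mean value theorem. For $j\ge1$ it follows from \eqref{eq:chain}, because $f'(Q)$ and $r_j$ are bounded and Lipschitz. Indeed their derivatives involve only $Q',\dots,Q^{(j)}$ and $f^{(\nu)}(Q)$ with $\nu\le j+1$. By \eqref{eq:decay} and \eqref{eq:fnu}, these two derivatives are $O(\langle x\rangle^{-(p-1)(\alpha+1)-1})$ and $O(\langle x\rangle^{-p(\alpha+1)-j-1})$ respectively.

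Choose $\phi\in C_c^\infty(\R)$ with $B\|k-\phi\|_1\le\frac12$. From $Q^{(j)}=\phi\star g^{(j)}+(k-\phi)\star g^{(j)}$ we get
\[
\|\Delta_hQ^{(j)}\|_\infty\le|h|\,\|\phi'\|_1\|g^{(j)}\|_\infty+\tfrac12\big(\|\Delta_hQ^{(j)}\|_\infty+|h|\big).
\]
Hence $Q^{(j)}$ is Lipschitz, and so is $g^{(j)}$ by \eqref{eq:diff}. Then $Q^{(j+1)}=k\star g^{(j+1)}$ is bounded and continuous, as required. When $J=\infty$, \eqref{eq:decay} shows that every derivative of $Q$ is in $L^2(\R)$, so $Q\in H^\infty(\R)$. \qed

\section{Higher order expansions}\label{sec:high}

Both proofs use the decomposition \eqref{eq:split} with $R=x/3$ and $x$ large.

\subsection{Positive solutions}

We prove Theorem \ref{th:pos}. Fix $\sigma$ with $\alpha<\sigma<\min(2,p(\alpha+1)-1)$, so that $\int|y|^\sigma g<\infty$. Since $g$ is even,
\[
T_R\star g(x)-m_0k(x)=\frac12\int_\R\big(T_R(x+y)+T_R(x-y)-2T_R(x)\big)g(y)\,dy .
\]
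By \eqref{eq:T}, the second difference is at most $Cx^{-\alpha-1}\min(1,y^2/x^2)\le Cx^{-\alpha-1-\sigma}|y|^\sigma$ in absolute value. With \eqref{eq:kexp} for $N=2$, this gives
\[
T_R\star g(x)=a_1x^{-\alpha-1}+a_2x^{-2\alpha-1}+O\big(x^{-3\alpha-1}+x^{-\alpha-1-\sigma}\big).
\]
For the singular part, we use $\int S_R+\int T_R=1$ to write
\[
S_R\star g(x)-g(x)=\int_\R S_R(y)\big(g(x-y)-g(x)\big)\,dy-g(x)\int_\R T_R .
\]
By \eqref{eq:decay} for $g$ and $g'$, both terms are bounded by
\[
Cx^{-p(\alpha+1)}\int_\R k(y)\min(1,|y|/x)\,dy\le Cx^{-p(\alpha+1)-\alpha/2}\int_\R|y|^{\alpha/2}k(y)\,dy,
\]
and the last integral is finite. Finally $g(x)=a_1^p\,x^{-p(\alpha+1)}(1+O(x^{-\delta}))$ by \eqref{eq:main}. Adding the two parts proves the theorem. \qed

\subsection{The cubic non-linearity}

We prove Theorem \ref{th:cubic}. The solution is bounded by Theorem \ref{th:main}, so \eqref{eq:decay} holds for all $j$ by Section \ref{sec:der}. As $3\alpha+3>\alpha+5$, we have $\int y^4|g|<\infty$ and $S_R\star g^{(j)}(x)=O(x^{-\alpha-5-j})$. We expand $T_R^{(j)}(x-y)$ to order $3$ in $y$. By \eqref{eq:T}, the remainder is at most $Cy^4x^{-\alpha-5-j}$. Hence, whether or not $Q$ is even,
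\begin{equation}\label{eq:cubic}
Q^{(j)}(x)=\sum_{i=0}^3\frac{(-1)^im_i}{i!}\,k^{(j+i)}(x)+O(x^{-\alpha-5-j}).
\end{equation}
If $Q$ is even, then $m_1=m_3=0$. We insert \eqref{eq:kexp} with $N=2$ for $i=0$, and with $N=1$ for $i=2$. Since $2\alpha+3$ and $\alpha+5$ both exceed $3\alpha+1$, the theorem follows. \qed

\appendix

\section{A solution which is singular at the origin}\label{app}

This appendix is not used above. It shows that the literal form of \eqref{H} does not imply continuity at $0$. Singular solutions are well known for the fractional Lane-Emden equation with exponent above $1/(1-\alpha)$, see for instance \cite{ACGW}. We obtain one for \eqref{eq:Q} by the usual monotone iteration.

\begin{prop}
Let $0<\alpha<\frac12$. If $p>\frac1{1-\alpha}$ is close enough to $\frac1{1-\alpha}$, then $p<p^*(\alpha)$ and \eqref{eq:Q} has a positive weak solution which satisfies \eqref{H} and tends to $+\infty$ at $0$.
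\end{prop}

\begin{proof}
Let $I(x)=c_\alpha|x|^{\alpha-1}$, with $c_\alpha>0$, be the Riesz kernel, whose Fourier transform is $|\xi|^{-\alpha}$. Comparing Fourier transforms gives $I=k+k\star I$, and in particular $k\le I$. For $0<s<1-\alpha$,
\[
I\star|x|^{-s-\alpha}=\lambda(s)|x|^{-s},\qquad\lambda(s):=c_\alpha\int_\R|1-y|^{\alpha-1}|y|^{-s-\alpha}\,dy.
\]
The function $\lambda$ is continuous and positive, and tends to $+\infty$ as $s\uparrow1-\alpha$. Set $\gamma:=\alpha/(p-1)$. As $p\downarrow\frac1{1-\alpha}$, we have $\gamma\uparrow1-\alpha$ and $\gamma-\alpha\to1-2\alpha>0$. We may thus assume that $p<p^*(\alpha)$, $\gamma>\alpha$ and $p\lambda(\gamma-\alpha)\le\frac12\lambda(\gamma)$. Define
\[
U:=\lambda(\gamma)^{-\frac1{p-1}}|x|^{-\gamma},\qquad V:=2\,I\star U=2\lambda(\gamma-\alpha)|x|^\alpha U .
\]
Then $I\star U^p=U$, so that $k\star U^p=U-k\star U$. Moreover $pU^{p-1}V=2p\frac{\lambda(\gamma-\alpha)}{\lambda(\gamma)}U\le U$.

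The function $u_0:=(U-V)_+$ is integrable, compactly supported, and tends to $+\infty$ at $0$. By convexity, $u_0^p\ge U^p-pU^{p-1}V\ge U^p-U$. Therefore
\[
k\star u_0^p\ge U-2\,k\star U\ge U-V .
\]
It follows that $k\star u_0^p\ge u_0$, while $k\star U^p\le U$. The sequence $u_{n+1}:=k\star u_n^p$ thus increases to a function $Q$ with $u_0\le Q\le U$ and $Q=k\star Q^p$.

Choose $R$ such that $U^{p-1}\le\frac12$ for $|x|\ge R$. Then
\[
\int u_{n+1}=\int u_n^p\le\int_{|x|<R}U^p+\frac12\int u_n ,
\]
and the integral of $U^p$ is finite because $p\gamma=\gamma+\alpha<1$. So $\int u_n$ is bounded, and $\int Q^p=\int Q<\infty$. Taking Fourier transforms in $Q=k\star Q^p$ shows that $Q$ is a weak solution. It is positive because $k$ is, and it satisfies \eqref{H} with $l=\gamma$.
\end{proof}

\end{document}
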